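\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\def\epsilon{\varepsilon}
\newcommand{\fbl}{\operatorname{FBL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Linearizing lattice isomorphisms]{Linearizing lattice isomorphisms between free Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prompted by the question of whether a real Banach space can be recovered from the free Banach lattice it generates, we develop a method for linearizing lattice isomorphisms. Suppose that $F$ has an $s$-smooth and a $t$-convex renorming, where $1/s-1/t<1/4$. We prove that every Banach space $E$ for which $\fbl[E]$ and $\fbl[F]$ are lattice isomorphic is linearly isomorphic to $F$, up to finite-dimensional summands. The method shows that $\ell_q$ for $4/3<q<\infty$, and the spaces $L_q$ and the Schatten classes $S_q$ for $4/3<q<4$, are determined up to isomorphism by their free Banach lattices. We also show that the conclusion fails for general reflexive spaces.
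\end{abstract}

\maketitle

\section{Introduction}
\noindent
Avil\'es, Rodr\'iguez and Tradacete~\cite{ART} associated with each real Banach space $E$ a Banach lattice $\fbl[E]$ containing $E$, to which every operator from $E$ into a Banach lattice extends uniquely as a lattice homomorphism of the same norm. A $p$-convex version was constructed in~\cite{JLTTT}, and both can be described as follows. For $1\le p<\infty$ and a positively homogeneous function $u\colon E^*\to\R$, put
\begin{equation}\label{eq:norm}
\|u\|_{\fbl^p[E]}=\sup\Bigl\{\Bigl(\sum_{i=1}^n|u(y_i)|^p\Bigr)^{1/p} : y_i\in E^*,\ \sup_{e\in B_E}\sum_{i=1}^n|\langle e,y_i\rangle|^p\le1\Bigr\}.
\end{equation}
Then $\fbl^p[E]$ is the closure in this norm of the vector lattice generated by the evaluations $\delta_e=\langle e,\cdot\,\rangle$ for $e\in E$, and $\fbl[E]=\fbl^1[E]$.

Isomorphic spaces generate lattice isomorphic free lattices, and the \emph{isomorphism problem} asks about the converse. It was studied by Oikhberg, Taylor, Tradacete and Troitsky \cite[Section~10]{OTTT}, and Laustsen and Tradacete single it out as a major open problem in \cite[Remark~6.12]{LT}. The closest earlier results are these:
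\begin{itemize}
\item The lattices $\fbl[\ell_q]$ are pairwise non-isomorphic~\cite{ATV}, and further pairs of spaces are distinguished in \cite[Section~10]{OTTT}.
\item If $E^*$ and $F^*$ are smooth, then every surjective lattice \emph{isometry} between $\fbl^p[E]$ and $\fbl^p[F]$ comes from a linear isometry \cite[Section~10.3]{OTTT}.
\item The complex version of the problem has a negative answer, because a space and its complex conjugate generate the same free lattice~\cite{dHT}.
\item A lattice homomorphism between free lattices is given by composition with a positively homogeneous, but generally non-linear, map between the dual spaces; see \cite[Section~10]{OTTT} and \cite[Theorem~6.4]{LT}.
\end{itemize}

In the light of the last result, Laustsen and Tradacete suggested attacking the problem by linearizing this map. We carry out their proposal for a large class of spaces. A norm is called $s$-\emph{smooth} ($t$-\emph{convex}) if its modulus of smoothness (convexity) has power type $s\le2$ ($t\ge2$).

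\begin{thm}\label{t:main}
Let $F$ be a Banach space which has an equivalent $s$-smooth norm and an equivalent $t$-convex norm, where $1/s-1/t<1/4$. Let $E$ be any Banach space, and suppose that $\fbl^p[E]$ and $\fbl^p[F]$ are lattice isomorphic for some $1\le p<s$. Then there is a Fredholm operator from $E$ to $F$. In particular, $E$ and $F$ are isomorphic if $F$ is isomorphic to its hyperplanes.
\end{thm}

We assume neither separability nor any lattice structure or approximation property. A more general version (Theorem~\ref{t:general}) also applies to $\ell_q$ for large $q$, and gives:

\begin{cor}\label{c:classical}
Let $F$ be $\ell_q$ with $4/3<q<\infty$, or an infinite-dimensional space $L_q(\mu)$ or the Schatten class $S_q$ with $4/3<q<4$. Then, for every Banach space $E$, the lattices $\fbl[E]$ and $\fbl[F]$ are lattice isomorphic if and only if $E$ and $F$ are linearly isomorphic.
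\end{cor}

We do not know whether these ranges of exponents are optimal, but some hypothesis on $F$ is needed, and reflexivity is not enough.

\begin{thm}\label{t:example}
There are separable, reflexive Banach spaces $F$ and $\widetilde F$ such that $\fbl^p[F]$ and $\fbl^p[\widetilde F]$ are lattice isomorphic for every $1\le p<\infty$, although no operator from $F$ to $\widetilde F$ is Fredholm.
\end{thm}

Theorem~\ref{t:main} and Corollary~\ref{c:classical} are counterparts of the linearization of Lipschitz homeomorphisms by Heinrich and Mankiewicz~\cite{HM}, and of the theorem of Johnson, Lindenstrauss and Schechtman~\cite{JLS} that $\ell_q$ is determined by its uniform structure for $1<q<\infty$. Those methods are not available here, since the map $\Psi\colon E^*\to F^*$ induced by a lattice homomorphism need not even be norm continuous. What $\Psi$ does control is the weak moments of random vectors, so we differentiate it at a \emph{random} point.

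Section~\ref{S:prelim} sets up this language. In Section~\ref{S:flat} we find a random vector $S$ such that $y\mapsto\EE\Psi(S+y)$ is almost linear on a subspace of finite codimension, and in Section~\ref{S:type} we deduce that $E$ inherits the local geometry of $F$. Almost linear maps need not be close to linear ones, even between Hilbert spaces~\cite{KP}. In Section~\ref{S:stability} we prove that they are when they also control weak moments. The averaging could still destroy invertibility, and in Section~\ref{S:proof} we show that it does not after conditioning on a suitable event. Finally, Section~\ref{S:example} contains the proof of Theorem~\ref{t:example}.

\section{Random vectors and induced maps}\label{S:prelim}
\noindent
All Banach spaces are real, $r'$ is the conjugate exponent of $r$, and $c$ denotes a constant which may change from line to line. We refer to \cite{DJT,TJ} for type, cotype and summing operators. We use freely that a superreflexive space has type $r$ if and only if its dual has cotype $r'$~\cite{P82}.

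Unless otherwise stated, a \emph{random vector} is a finitely valued measurable function on a non-atomic probability space. For a random vector $\xi$ in $E^*$, a number $1\le r\le2$ and a finite set $\Gamma\subset E$, let
\[
\|\xi\|_{w,r}=\sup_{e\in B_E}\bigl(\EE|\langle e,\xi\rangle|^r\bigr)^{1/r},\qquad \|\xi\|_w=\|\xi\|_{w,2},\qquad |\xi|_\Gamma=\Bigl(\sum_{e\in\Gamma}\EE\langle e,\xi\rangle^2\Bigr)^{1/2}.
\]
Neither conditional expectations nor multiplication by indicator functions can increase these seminorms, and H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\EE\xi\|\le\|\xi\|_{w,r}\le\|\xi\|_{w,1}^{2/r-1}\,\|\xi\|_w^{2-2/r}\le\|\xi\|_w.
\end{equation}

We call a map $\Psi\colon E^*\to F^*$ \emph{$(p,C)$-admissible} if $\delta_f\circ\Psi\in\fbl^p[E]$, with norm at most $C\|f\|$, for every $f\in F$. Such a map is positively homogeneous. By the universal property and \cite[Theorem~6.4 and the proof of Corollary~6.8]{LT}, the lattices $\fbl^p[E]$ and $\fbl^p[F]$ are lattice isomorphic exactly when there is a bijection $\Psi\colon E^*\to F^*$ such that $\Psi$ and $\Psi^{-1}$ are $(p,C)$-admissible for some $C$. The norm~\eqref{eq:norm} decreases with $p$ \cite[Proposition~7.3]{JLTTT}, so admissibility persists when $p$ is increased.

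\begin{lem}\label{l:basic}
Let $\Psi\colon E^*\to F^*$ be $(p,C)$-admissible, where $p\le2$. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{basic1} For $p\le r\le2$ and random vectors $\xi_1,\dots,\xi_n$ in $E^*$,
\[ \sup_{f\in B_F}\sum_i\EE|\langle f,\Psi\xi_i\rangle|^r\le C^r\sup_{e\in B_E}\sum_i\EE|\langle e,\xi_i\rangle|^r. \]
\item\label{basic2} For each finite set $\Gamma'\subset F$ and $K>0$, there is a finite set $\Gamma\subset E$ such that $|\Psi(S+\xi)-\Psi S|_{\Gamma'}\le1$ whenever $\|S\|_w,\|\xi\|_w\le K$ and $|\xi|_\Gamma\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{basic1}. By positive homogeneity, the probabilities can be absorbed into the values of the $\xi_i$. The inequality is then an instance of~\eqref{eq:norm}.

\ref{basic2}. Take $f\in\Gamma'$ and $\eta>0$. The function $u=\delta_f\circ\Psi$ is within $\eta$ of a lattice-linear expression in finitely many $\delta_{e_i}$. This expression is a Lipschitz function of its arguments, with constant $L$, say, so
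\[ \|u(S+\xi)-u(S)\|_{L_2}\le3K\eta+L\Bigl(\sum_i\EE\langle e_i,\xi\rangle^2\Bigr)^{1/2}. \]
Choose $\eta$ small, and let $\Gamma$ consist of large multiples of the vectors $e_i$ obtained as $f$ runs through $\Gamma'$.
\end{proof}

\begin{defn}\label{d:asymp}
A Banach space $Z$ has an \emph{asymptotic upper $\ell_a$-estimate} if there are a constant $c$ and a rule with the following property. The rule assigns a closed subspace $Z_m$ of finite codimension to each sequence $V_1,\dots,V_{m-1}$ of finite-dimensional subspaces, and whenever $v_m\in V_m\subset Z_m$ for all $m\le n$,
\[ \Bigl\|\sum_{m=1}^nv_m\Bigr\|\le c\Bigl(\sum_{m=1}^n\|v_m\|^a\Bigr)^{1/a}. \]
\end{defn}

The space $\ell_a$ has this property, by a gliding hump argument. So does every space with an $a$-smooth norm. Indeed, in that case $\|v+z\|^a\le\|v\|^a+D_v(z)+c\|z\|^a$, where the derivative $D_v$ of $\|\cdot\|^a$ depends norm continuously on $v$. By compactness, we can choose $Z_m$ such that $|D_v(z)|\le2^{-m}\|v\|^{a-1}\|z\|$ for $v\in V_1+\dots+V_{m-1}$ and $z\in Z_m$, and the estimate follows by induction.

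We can now state the general form of our main result.

\begin{thm}\label{t:general}
Let $F$ be a superreflexive Banach space such that:
\begin{enumerate}[label={\normalfont(\Alph*)}]
\item\label{A} $F$ has an asymptotic upper $\ell_a$-estimate and $F^*$ has an asymptotic upper $\ell_{b'}$-estimate, where $2\le b<2a$;
\item\label{B} $F$ has type $s$ and cotype $t$, and, writing $\alpha=1/s-1/t$, there is $\gamma\in(0,1]$ for which
\[ \tfrac1s-\tfrac12<\gamma\bigl(\tfrac12-\alpha\bigr)\qquad\text{and}\qquad(1+\gamma)\alpha<\tfrac12. \]
\end{enumerate}
Let $E$ be a Banach space such that $\fbl^p[E]$ and $\fbl^p[F]$ are lattice isomorphic for some $1\le p<s$. Then there is a Fredholm operator from $E$ to $F$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:classical}, assuming Theorem~\ref{t:general}]
In the setting of Theorem~\ref{t:main}, condition~\ref{A} holds with $a=s$ and $b=t$ because $1/t>1/s-1/4\ge1/(2s)$. Condition~\ref{B} holds with $\gamma=1$ because $1/s-1/2\le\alpha<1/4$.

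The spaces $L_q(\mu)$ and $S_q$ are $\min(q,2)$-smooth and $\max(q,2)$-convex, so they are covered for $4/3<q<4$. For $\ell_q$ with $q>2$, take $a=b=t=q$, $s=2$ and $\gamma$ small. All these spaces contain a complemented copy of $\ell_q$, so they are isomorphic to their hyperplanes.
\end{proof}

In Sections~\ref{S:flat}, \ref{S:type} and~\ref{S:proof}, the spaces $E$ and $F$ are as in Theorem~\ref{t:general}. Increasing $p$ if necessary, we suppose that $1<p<s$. We write $X=F^*$ and $Y=E^*$, and fix mutually inverse $(p,C)$-admissible maps $\Psi\colon Y\to X$ and $\Phi\colon X\to Y$, where $C\ge1$.

\section{Flat random vectors}\label{S:flat}
\noindent
The following notion is our substitute for a point of differentiability.

\begin{defn}
A random vector $S$ in $Y$ is \emph{$\epsilon$-flat} for $\Psi$ if $\|S\|_w\le\epsilon$ and there is a finite set $\Gamma\subset E$, called a \emph{witness}, such that $\|\EE\Psi(S+\xi)\|\le\epsilon$ for every random vector $\xi$ in $Y$ with
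\[ \EE(\xi\mid S)=0,\qquad\|\xi\|_w\le1/\epsilon\qquad\text{and}\qquad|\xi|_\Gamma\le1. \]
\end{defn}

It will be important that $\xi$ need not be independent of $S$.

\begin{prop}\label{p:flat}
For every $\epsilon>0$, there is an $\epsilon$-flat random vector for $\Psi$.
\end{prop}

\begin{proof}
Assume the contrary. We shall construct a random vector $S_N$ which is too small to account for the size of $\EE\Psi S_N$. Constants in this proof may depend on $\epsilon$, but not on the large integer $N$. Since $b<2a$, we can choose
\[ \tfrac12-\tfrac1b<\lambda<\tfrac12+\tfrac1b-\tfrac1a. \]
Put $\theta=N^{-2\lambda}$ and $S_0=0$. For $m\le N$, we define $S_m=S_{m-1}+1_{B_m}\xi_m$, where $\xi_m$ is chosen below and $B_m$ is an event of probability $\theta$, independent of $(S_{m-1},\xi_m)$. At the same time we choose $f_m\in B_F$ and a finite-dimensional subspace $V_m\subset X$. We write
\[ x_m=\EE\Psi(S_{m-1}+\xi_m)-\EE\Psi S_{m-1}, \]
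so that $\EE\Psi S_m=\theta(x_1+\dots+x_m)$.

Suppose that $m-1$ steps have been made, and that $\|S_{m-1}\|_w\le\epsilon/(2C)$. Let $X_m\subset X$ be the subspace assigned to $V_1,\dots,V_{m-1}$ by Definition~\ref{d:asymp}, and let $P_m$ be a bounded projection onto it. Let $F_m\subset F$ be the subspace assigned to $\R f_1,\dots,\R f_{m-1}$, intersected with the kernels of $x_1,\dots,x_{m-1}$. As $S_{m-1}$ is not $\epsilon$-flat, for any finite set $\Gamma\subset E$ there is $\xi_m$ with
\[ \EE(\xi_m\mid S_{m-1})=0,\qquad\|\xi_m\|_w\le1/\epsilon,\qquad|\xi_m|_\Gamma\le1,\qquad\|x_m\|>\epsilon/2. \]
We apply Lemma~\ref{l:basic}\ref{basic2} at the points $0$ and $S_{m-1}$. Since $I-P_m$ has finite rank and $F$ is reflexive, a suitable choice of $\Gamma$ ensures that:
\begin{itemize}
\item the vector $\zeta_m=P_m\Psi\xi_m$ satisfies $\|\Psi\xi_m-\zeta_m\|_w\le1/N$;
\item $|\langle f_l,x_m\rangle|\le\epsilon/(16N)$ for $l<m$;
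\item $|\langle f,x_m\rangle|\le\epsilon/16$ for all $f$ in a prescribed finite subset of $B_F$ which $2$-norms the finite-dimensional space $F_m^\perp$.
\end{itemize}
For $v\in F_m^\perp$, the last condition gives $\|v\|\le2\|x_m-v\|+\epsilon/8$, and therefore $\|x_m\|\le3\|x_m-v\|+\epsilon/8$. Hence $\operatorname{dist}(x_m,F_m^\perp)>\epsilon/8$, and we can take $f_m\in B_{F_m}$ with $\langle f_m,x_m\rangle\ge\epsilon/8$. Let $V_m\subset X_m$ be the span of the values of $\zeta_m$.

If $\phi_1,\dots,\phi_m$ are scalar random variables with $\sum_l\EE\phi_l^2\le1$, then
\[ \Bigl\|\sum_{l\le m}\EE\phi_l\zeta_l\Bigr\|\le c\Bigl(\sum_{l\le m}\|\phi_l\|_{L_2}^{b'}\|\zeta_l\|_w^{b'}\Bigr)^{1/b'}\le cN^{1/2-1/b}. \]
By duality, $\sum_{l\le m}\EE\langle f,\zeta_l\rangle^2\le cN^{1-2/b}$ for $f\in B_F$, and the same is true with $\Psi\xi_l$ in place of $\zeta_l$. Applying Lemma~\ref{l:basic}\ref{basic1} to $\Phi$, we obtain
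\begin{equation}\label{eq:Sm}
\|S_m\|_w^2=\theta\sup_{e\in B_E}\sum_{l\le m}\EE\langle e,\xi_l\rangle^2\le cN^{1-2/b-2\lambda}.
\end{equation}
The exponent is negative, so $\|S_m\|_w\le\epsilon/(2C)$ if $N$ is large, and the construction continues. After $N$ steps,
\[ \frac{\epsilon}{16}N^{1-2\lambda}\le\Bigl\langle\sum_{m\le N}f_m,\EE\Psi S_N\Bigr\rangle\le cN^{1/a}\|S_N\|_w\le cN^{1/a+1/2-1/b-\lambda} \]
by~\eqref{eq:Sm}. For large $N$, this contradicts the upper bound on $\lambda$.
\end{proof}

\begin{lem}\label{l:mix}
Let $S$ be $\epsilon$-flat for $\Psi$ with witness $\Gamma$. Suppose that $\|\xi_i\|_w\le1/\epsilon$ and $|\xi_i|_\Gamma\le1$ for $i\le n$, and that $\sum_ic_i\EE(\xi_i\mid S)=0$ for some $c_i\in\R$. Then
\[ \Bigl\|\sum_ic_i\EE\Psi(S+\xi_i)\Bigr\|\le3\epsilon\sum_i|c_i|. \]
\end{lem}

\begin{proof}
We may suppose that $\sum_i|c_i|=1$. Select an index $i$ with probability $|c_i|$, independently of everything else, and apply the definition to $\operatorname{sgn}(c_i)\xi_i$. This gives $\|\sum_i|c_i|\EE\Psi(S+\operatorname{sgn}(c_i)\xi_i)\|\le\epsilon$. Multiplying $\xi_i$ by an independent random sign, we see in the same way that $\|\EE\Psi(S+\xi_i)+\EE\Psi(S-\xi_i)\|\le2\epsilon$. Combine the two estimates.
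\end{proof}

\begin{lem}\label{l:inverse}
Let $0<\eta<1$. If $\epsilon$ is sufficiently small and $S$ is $\epsilon$-flat for $\Psi$, then $\Psi S$ is $\eta$-flat for $\Phi$.
\end{lem}

\begin{proof}
We have $\|\Psi S\|_w\le C\epsilon$, and $S$ and $\Psi S$ generate the same $\sigma$-algebra. Let $\Gamma$ be a witness for $S$. By Lemma~\ref{l:basic}, for small $\epsilon$ there is a finite set $\Gamma'\subset F$ such that
\[ \zeta=\Phi(\Psi S+\xi)-S \]
satisfies $|\zeta|_\Gamma\le1$ and $\|\zeta\|_w\le2C/\eta\le1/\epsilon$ whenever $\|\xi\|_w\le1/\eta$ and $|\xi|_{\Gamma'}\le1$.

Take such a vector $\xi$ with $\EE(\xi\mid S)=0$, and put $\bar\zeta=\EE(\zeta\mid S)$. For $A\in\sigma(S)$, Lemma~\ref{l:mix} applied to $1_A\zeta$ and $1_A\bar\zeta$ gives
\[ \|\EE1_A\Psi(S+\bar\zeta)\|\le6\epsilon+\|\EE1_A(\Psi S+\xi)\|\le(6+C)\epsilon. \]
Since $\Psi(S+\bar\zeta)$ is $\sigma(S)$-measurable, it follows that $\|\Psi(S+\bar\zeta)\|_{w,1}\le2(6+C)\epsilon$. Also, $\|\Psi(S+\bar\zeta)\|_w\le3C^2/\eta$. As $p<2$, \eqref{eq:holder} shows that
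\[ \|\EE\Phi(\Psi S+\xi)\|=\|\EE(S+\bar\zeta)\|\le\|S+\bar\zeta\|_{w,p}\le C\|\Psi(S+\bar\zeta)\|_{w,p}\le\eta \]
when $\epsilon$ is small in terms of $\eta$, $p$ and $C$.
\end{proof}

\section{Transfer of type and cotype}\label{S:type}
\noindent
So far we know nothing about the geometry of $E$. The aim of this section is the following result.

\begin{prop}\label{p:type}
The space $E$ is superreflexive. It has type $s_1$ for every $s_1<s$ and cotype $t_1$ for every $t_1>t$.
\end{prop}

We need a regularity lemma in the spirit of Frieze and Kannan~\cite{FK}, which will be used again in Section~\ref{S:proof}.

\begin{lem}\label{l:reg}
Let $Z=G^*$ be superreflexive, and let $K,\eta>0$. Then there is an integer $n_0=n_0(K,\eta)$ with the following property. Suppose that $\zeta$ is a random vector in $Z$ such that $\|\zeta\|_w\le K$, and $\|\EE(\zeta\mid A)\|\le K$ whenever $\PP(A)\ge2^{-n_0}$. Then there is a partition $\cP$ into at most $2^{n_0}$ events of equal probability for which $\|\zeta-\EE(\zeta\mid\cP)\|_{w,p}\le\eta$.
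\end{lem}

\begin{proof}
By~\eqref{eq:holder}, it suffices to prove this with $\|\cdot\|_{w,1}$ in place of $\|\cdot\|_{w,p}$. Start with the trivial partition $\cP_0$, and write $\zeta_n=\EE(\zeta\mid\cP_n)$. If $\cP_n$ does not work, take $g\in B_G$ such that $\EE|\langle g,\zeta-\zeta_n\rangle|>\eta$. Form $\cP_{n+1}$ by cutting each atom of $\cP_n$ into two events of equal probability at a median of $\langle g,\zeta\rangle$ on that atom. On each atom, $|\langle g,\zeta_{n+1}-\zeta_n\rangle|$ equals the mean deviation of $\langle g,\zeta\rangle$ from this median, which is at least half its mean deviation from the mean. Hence $\EE\|\zeta_{n+1}-\zeta_n\|>\eta/2$.

The martingale $(\zeta_n)_{n\le n_0}$ is bounded by $K$. By Pisier's theorem~\cite{P75}, there are constants $r<\infty$ and $c$, depending only on $Z$, such that $\sum_n\EE\|\zeta_{n+1}-\zeta_n\|^r\le cK^r$. Therefore any $n_0>c(2K/\eta)^r$ will do.
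\end{proof}

The hypotheses of this lemma will be checked as follows. If $\|S\|_w\le\epsilon$, $\|y\|\le1$ and $\PP(A)\ge\epsilon^2$, then Lemma~\ref{l:basic}\ref{basic1} gives
\begin{equation}\label{eq:cond}
\|\EE(\Psi(S+y)\mid A)\|\le\PP(A)^{-1/2}\|1_A\Psi(S+y)\|_w\le2C.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:type}]
We may suppose that $Y$ is infinite-dimensional. We claim that, for every $n\in\N$, there is a closed subspace $Y_n\subset Y$ of finite codimension, all of whose subspaces of dimension at most $n$ are $24C^2$-isomorphic to subspaces of $L_2(X)$.

Let $S$ be $\epsilon$-flat with witness $\Gamma$, where $\epsilon$ is small in terms of $n$, and put $Y_n=\Gamma^\perp$. Given $W\subset Y_n$ with $\dim W\le n$, take a $(24C^2)^{-1}$-net $\mathcal N$ in its unit sphere which contains an Auerbach basis and whose size is bounded in terms of $n$ and $C$. By~\eqref{eq:cond}, we can apply Lemma~\ref{l:reg} to the random vector $(\Psi(S+y))_{y\in\mathcal N}$ in $\ell_2^{\mathcal N}(X)$. We get a partition $\cP$, whose atoms have probability bounded below independently of $\epsilon$ and $W$, such that $L(y)=\EE(\Psi(S+y)\mid\cP)$ satisfies
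\[ \|\Psi(S+y)-L(y)\|_{w,p}\le1/(4C)\qquad(y\in\mathcal N). \]
Since $\|\Psi(S+y)\|_{w,p}\ge(1-\epsilon)/C$, the norm of $L(y)$ in $L_2(X)$ lies between $3/(4C)-\epsilon$ and $2C$.

Let $L_0\colon W\to L_2(X)$ be the linear map which agrees with $L$ on the Auerbach basis. On an atom $A$, the value of $\PP(A)L(y)$ is within $C\epsilon$ of $\EE\Psi(S+1_Ay)$. Hence Lemma~\ref{l:mix} shows that $\|L(y)-L_0y\|=O(\epsilon)$ for $y\in\mathcal N$. For small $\epsilon$, we thus have $1/(2C)\le\|L_0y\|\le3C$ on $\mathcal N$, and consequently $1/(4C)\le\|L_0y\|\le6C$ on the whole unit sphere. This proves the claim.

The space $L_2(X)$ is superreflexive, with type $t'$ and cotype $s'$. If $Y$ were not superreflexive, then neither would $Y_n$ be. By James' criterion~\cite{James}, its unit ball would contain $y_1,\dots,y_n$ such that the convex hulls of $\{y_i:i\le k\}$ and $\{y_i:i>k\}$ are at distance at least $1/2$ for each $k<n$. By the claim, $L_2(X)$ would contain arbitrarily long such sequences with another fixed constant, which the same criterion forbids.

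Finally, let $r$ be the supremum of the types of $Y$ or the infimum of its cotypes. Both numbers are the same for $Y_n$, so $Y_n$ contains a $2$-isomorphic copy of $\ell_r^n$ by the Maurey--Pisier theorem~\cite{MP}. The claim forces $t'\le r\le s'$, and the result follows by duality.
\end{proof}

\section{Stability of almost linear maps}\label{S:stability}
\noindent
This section does not involve free Banach lattices. We shall prove the following result, in which it is essential that $\epsilon$ is independent of any dimension.

\begin{thm}\label{t:stability}
Let $G$ be a superreflexive space which satisfies condition~\ref{B}, let $Z=G^*$, and take $C,\eta>0$. Then there is $\epsilon>0$ with the following property. Let $Z_0$ be a subspace of $Z$, and let $U\colon Z_0\to Z$ be weakly continuous on finite-dimensional subspaces. Suppose that, for every random vector $\xi$ in $Z_0$,
\begin{enumerate}[label={\normalfont(\roman*)}]
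\item\label{U1} $\|U(\xi)\|_w\le C(1+\|\xi\|_w)$;
\item\label{U2} $\|\EE U(\xi)\|\le\epsilon$ provided that $\EE\xi=0$ and $\|\xi\|_w\le1/\epsilon$.
\end{enumerate}
Then there is a bounded linear operator $T\colon Z_0\to Z$ such that $\|U(z)-Tz\|\le\eta$ for every $z\in B_{Z_0}$.
\end{thm}

The inequalities in~\ref{B} are strict, so after increasing $t$ slightly, we may suppose that $G$ has cotype $t_0$ for some $t_0<t$. Then $\alpha>\alpha_0:=1/s-1/t_0\ge0$, which leaves room to absorb logarithmic factors. We begin with two lemmas whose constants depend only on $G$ and the exponents. The first splits a bounded random vector into a Euclidean part and a weakly small part.

\begin{lem}\label{l:split}
Let $z$ be a random vector in $B_Z$, let $V$ be the span of its values, and let $d\in\N$. Then there are a Euclidean space $H$, a contraction $J\colon H\to V$ and an $H$-valued function $h$ of $z$ such that
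\[ |h|\le cd^{\alpha}\quad\text{everywhere}\qquad\text{and}\qquad\|z-Jh\|_w\le cd^{\alpha-1/2}. \]
\end{lem}

\begin{proof}
We first recall an estimate from the circle of ideas in~\cite{KRT}:
\begin{equation}\label{eq:pi2}
\pi_2(v)\le cd^{\alpha_0}\pi_2(v^*)\qquad(v\colon\ell_2^d\to Z).
\end{equation}
By Tomczak-Jaegermann's theorem~\cite{TJ79}, every operator $v$ defined on $\ell_2^d$ satisfies $\pi_2(v)\le2(\sum_i\|ve_i\|^2)^{1/2}$ for some orthonormal basis $(e_i)$. Choose $u\colon\ell_2^d\to G$ with $\sum_i\|ue_i\|^2=1$ and $\pi_2(v)\le2\operatorname{tr}(v^*u)\le2\pi_2(v^*)\pi_2(u)$. By type $s$, the Gaussian norm of $u$ satisfies $\ell(u)\le cd^{1/s-1/2}$. The same theorem and cotype $t_0$ give $\pi_2(u)\le cd^{1/2-1/t_0}\ell(u)$, and~\eqref{eq:pi2} follows.

Next, we choose orthonormal functions $\phi_1,\dots,\phi_d$ of $z$ recursively. Let $Q_i$ be the orthogonal projection of $L_2$ onto the span of $\phi_1,\dots,\phi_i$. Take $g_i\in B_G$ which maximizes $r_i=\|(I-Q_{i-1})\langle g_i,z\rangle\|_{L_2}$, and put $\phi_i=r_i^{-1}(I-Q_{i-1})\langle g_i,z\rangle$. (If $r_i=0$, we stop; the remainder below is then zero.) The numbers $r_i$ decrease. The operator $v\colon e_i\mapsto\EE\phi_iz$ satisfies $\|ve_i\|\ge r_i$, and $\pi_2(v^*)\le1$ because $|v^*g|^2\le\EE\langle g,z\rangle^2$. By~\eqref{eq:pi2} and Pietsch factorization, $v=JA$ for a contraction $J$ from a Euclidean space into $V$ and an operator $A$ with $\sum_i|Ae_i|^2\le c_0^2d^{2\alpha_0}$. For $h=\sum_i\phi_iAe_i$, we have $\langle g,Jh\rangle=Q_d\langle g,z\rangle$ for all $g\in G$, and hence
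\[ \EE|h|^2\le c_0^2d^{2\alpha_0}\qquad\text{and}\qquad\|z-Jh\|_w\le r_d\le c_0d^{\alpha_0-1/2}. \]

To obtain a pointwise bound, keep this decomposition on the event where $|h|\le2c_0d^{\alpha_0}$. The complement has probability at most $1/4$, and we repeat the construction for $z$ conditioned on it. After $L=1+\lfloor\log_4d\rfloor$ rounds, with data $(H_l,J_l,h_l)$, the event that remains has probability at most $1/d$. Let $H=H_1\oplus_2\dots\oplus_2H_L$ and $J(x_1,\dots,x_L)=L^{-1/2}\sum_lJ_lx_l$. Let $h$ be $L^{1/2}h_l\in H_l$ on the event kept in round $l$, and zero elsewhere. Then $|h|\le2c_0L^{1/2}d^{\alpha_0}$ and $\|z-Jh\|_w^2\le\sum_l4^{1-l}c_0^2d^{2\alpha_0-1}+1/d$, as required.
\end{proof}

The second lemma is proved by the method of Rudelson~\cite{Rud}.

\begin{lem}\label{l:sample}
Let $y_1,\dots,y_k$ be independent copies of a random vector $y$ in $Z$ with $\|y\|\le M$ everywhere. Then
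\[ \EE\sup_{g\in B_G}\sum_{n=1}^k\langle g,y_n\rangle^2\le2k\|y\|_w^2+cM^2k^{1-2/t}. \]
\end{lem}

\begin{proof}
We may suppose that $M=1$. Denote the supremum by $\Delta$, and put $\mathcal T=\{(\langle g,y_n\rangle)_{n\le k}:g\in B_G\}$. Since $Z$ has type $t_0'$, the covering numbers of $\mathcal T$ in $\ell_\infty^k$ satisfy
\[ \log N(\mathcal T,r)\le cr^{-t_0}\log(2k)\qquad(0<r\le1). \]
This is the dual form of the Maurey--Carl estimate~\cite{Carl}. (It also follows from Maurey's estimate for operators $\ell_1^k\to Z$ and the duality theorem for entropy numbers in~\cite{BPST}.) For $x,x'\in\mathcal T$, the coordinatewise squares satisfy $\|x^2-x'^2\|_2\le2\Delta^{1/2}\|x-x'\|_\infty$. Dudley's entropy bound, with the chaining stopped at the scale $r_0=k^{-1/t_0}$, therefore gives, for independent random signs $\sigma_n$,
\[ \EE_\sigma\sup_{x\in\mathcal T}\sum_n\sigma_nx_n^2\le c\Delta^{1/2}\Bigl(r_0k^{1/2}+\int_{r_0/2}^1\bigl(r^{-t_0}\log(2k)\bigr)^{1/2}dr\Bigr)\le c\Delta^{1/2}k^{1/2-1/t}. \]
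By symmetrization, $\EE\Delta\le k\|y\|_w^2+c(\EE\Delta)^{1/2}k^{1/2-1/t}$, which implies the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stability}]
We shall smooth $U$ by a Gaussian vector, which makes it linear at very small scales, and by Poisson sums, which make the error between consecutive dyadic scales summable.

\smallskip\noindent\emph{Step 1: duality.} It suffices to prove that
\begin{equation}\label{eq:goal}
|\EE\langle g,U(z)\rangle|\le\eta
\end{equation}
for every random vector $(g,z)$ in $B_G\times B_{Z_0}$ with $\EE\,g\otimes z=0$. Indeed, consider the functional $\mu\mapsto\int\langle g,U(z)\rangle\,d\mu$ on the finitely supported signed measures on $B_G\times B_{Z_0}$. Since signs can be absorbed into $g$, \eqref{eq:goal} says that it has norm at most $\eta$ on the kernel of $\mu\mapsto\int g\otimes z\,d\mu$. Subtracting a Hahn--Banach extension of this restriction, we are left with a bilinear form which is within $\eta$ of $\langle g,U(z)\rangle$ on $B_G\times B_{Z_0}$. It is bounded by~\ref{U1}, and it defines $T$.

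Fix such a pair $(g,z)$, and let $V$ be the span of the values of $z$. No constant below depends on $U$, on $(g,z)$, or on the integers $j_0$ and $j_1$. Conditions~\ref{U1} and~\ref{U2} extend to all square-integrable $V$-valued random vectors, by approximation with finitely valued conditional expectations, Fatou's lemma and uniform integrability.

\smallskip\noindent\emph{Step 2: the scales.} By~\ref{B}, we can choose $\lambda$ with $\frac12-\gamma(\frac12-\alpha)<\lambda<1-\frac1s$. Note that $\lambda>\gamma\alpha$. Put
\[ \tau_j=2^{-j},\qquad k_j=2^{j/\lambda},\qquad M_j=k_j^{\gamma\alpha},\qquad w_j=k_j^{\gamma(\alpha-1/2)}. \]
The choice of $\lambda$ and the second inequality in~\ref{B} give $\rho\in(0,1)$ such that
\begin{equation}\label{eq:rates}
\tau_jk_j^{1/2}w_j+j\tau_jM_j+\tau_j^{-1}k_j^{1/s-1}+k_j^{\alpha-1/2}M_j\le c\rho^j.
\end{equation}
Fix an integer $m\ge2$ with $2\rho^m\le\rho$, and numbers $\kappa_0,\dots,\kappa_{m-1}$ such that $P'(0)=\sum_i\kappa_iP(i)$ for all polynomials $P$ of degree less than $m$. In particular, $\sum_i\kappa_i=0$ and $\sum_ii\kappa_i=1$.

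Let $j_0\ge2$ be an integer to be specified, and take $j_1>j_0$ with $M_{j_1}\ge\dim V$. For $j_0\le j\le j_1$, write
\[ z=J_jh_j+z_j,\qquad|h_j|\le cM_j,\qquad\|z_j\|_w\le cw_j, \]
where $J_j\colon H_j\to V$ is a contraction from a Euclidean space, and $h_j$ and $z_j$ are functions of $z$. For $j<j_1$, this is Lemma~\ref{l:split} with $d=\lceil k_j^\gamma\rceil$. For $j=j_1$, John's theorem allows us to take $z_{j_1}=0$.

For $j_0\le j<j_1$, put $v_j=z_j-z_{j+1}=J_{j+1}h_{j+1}-J_jh_j$. Let $y_{j,1},\dots,y_{j,L}$, where $L=2m+6$, be the list of the functions
\[ \tau_jz_j,\qquad\tau_{j+1}z_{j+1},\qquad0,\qquad i\tau_jv_j\quad(0\le i<m) \]
of $z$, followed by their negatives. Let $c_1,\dots,c_L$ be the numbers $1,-2,1$ and $-\kappa_i$ $(0\le i<m)$, followed by zeros, and let $c_*=\max_l|c_l|$. Then
\begin{equation}\label{eq:list}
\sum_lc_l=0,\qquad\sum_ly_{j,l}=\sum_lc_ly_{j,l}=0,\qquad\|y_{j,l}\|\le c\tau_jM_j,\qquad\|y_{j,l}\|_w\le c\tau_jw_j.
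\end{equation}

\smallskip\noindent\emph{Step 3: smoothing.} A \emph{particle} at scale $j$ consists of a copy $(\tilde g,\tilde z)$ of $(g,z)$, an independent random sign $\sigma$, and an index $l$ which, given these, is drawn with probability $(1+\sigma c_l/c_*)/L$. Its \emph{value} is $y_{j,l}(\tilde z)$. By~\eqref{eq:list}, the value has mean zero conditionally on $(\tilde g,\tilde z,\sigma)$. Let $W_j$ be the sum of the values of $N_j$ independent particles at scale $j$, where $N_j$ is a Poisson variable with mean $k_j$. Let $\omega_j$ be a standard Gaussian vector in $H_j$. Taking all these objects independent, we define
\[ W=\sum_{j=j_0}^{j_1}j^{-1}J_j\omega_j+\sum_{j=j_0}^{j_1-1}W_j,\qquad\phi(f,x)=\EE\langle f,U(W+x)\rangle\quad(f\in G,\ x\in V). \]
Then $\EE W=0$, and $\|W\|_w^2\le1+c\sum_jk_j\tau_j^2w_j^2\le c$ by~\eqref{eq:rates}.

The Gaussian part of $W$ is non-degenerate on $V$, and its Cameron--Martin norm satisfies $|J_jh|_*\le j|h|$. Differentiating the Gaussian density and using the Cauchy--Schwarz inequality and~\ref{U1}, we see that $\phi(f,\cdot)$ is smooth, with
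\[ \Bigl|\frac{d^m}{dr^m}\phi(f,x+rv)\Big|_{r=0}\Bigr|\le\sqrt{m!}\,|v|_*^m\,\|U(W+x)\|_w\le c|v|_*^m(1+\|x\|)\qquad(f\in B_G). \]
Let $\beta(f,v)$ be the derivative of $\phi(f,\cdot)$ at $0$ in the direction $v$. This is a bilinear form. Suppose that $v$ is a value of $v_j$ or of $J_jh_j$. Then both $|\tau_jv|_*$ and $\|\tau_jv\|$ are at most $c\rho^j$, so Taylor's theorem and the choice of $m$ give
\begin{equation}\label{eq:taylor}
\Bigl|\beta(f,v)-\tau_j^{-1}\sum_i\kappa_i\phi(f,i\tau_jv)\Bigr|\le c2^j\rho^{mj}\le c\rho^j\qquad(f\in B_G).
\end{equation}

\smallskip\noindent\emph{Step 4: comparison of consecutive scales.} We claim that
\begin{equation}\label{eq:scale}
\tau_j^{-1}\Bigl|\EE\sum_lc_l\phi(g,y_{j,l})\Bigr|\le c\rho^j\qquad(j_0\le j<j_1).
\end{equation}
Let $(\tilde g_n,\tilde z_n,\sigma_n,l_n)_{n\le N_j}$ be the particles which make up $W_j$, and put $f=\sum_n\sigma_n\tilde g_n$. The identity $n\PP(N_j=n)=k_j\PP(N_j=n-1)$ shows that singling out one of the particles amounts to adding an independent particle to $W$ and multiplying by $k_j$ (this is Mecke's formula). Averaging over the sign and the index of the added particle, we get
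\begin{equation}\label{eq:mecke}
\EE\langle f,U(W)\rangle=\frac{k_j}{Lc_*}\,\EE\sum_lc_l\phi(g,y_{j,l}).
\end{equation}
To estimate the left-hand side, condition on $N_j$ and on $(\tilde g_n,\tilde z_n,\sigma_n)_{n\le N_j}$. This fixes $f$, while the values of the particles remain independent with mean zero. The conditional value of $\|W\|_w^2$ is therefore at most
\[ \Delta=c+\frac2L\sum_l\sup_{f'\in B_G}\sum_{n\le N_j}\langle f',y_{j,l}(\tilde z_n)\rangle^2. \]
Lemma~\ref{l:sample}, Jensen's inequality, \eqref{eq:rates} and~\eqref{eq:list} give $\EE\Delta\le c(1+\tau_j^2M_j^2k_j^{1-2/t})$. As $G$ has type $s$, we also have $\EE\|f\|^2\le c\,\EE N_j^{2/s}\le ck_j^{2/s}$. By~\ref{U1},
\[ |\EE\langle f,U(W)\rangle|\le C\,\EE\bigl(\|f\|(1+\Delta^{1/2})\bigr)\le ck_j^{1/s}\bigl(1+\tau_jM_jk_j^{1/2-1/t}\bigr). \]
Dividing by $k_j\tau_j$ and using~\eqref{eq:mecke} and~\eqref{eq:rates}, we arrive at~\eqref{eq:scale}.

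\smallskip\noindent\emph{Step 5: summation.} Put
\[ I_j=\EE\bigl(\tau_j^{-1}(\phi(g,\tau_jz_j)-\phi(g,0))-\beta(g,z_j)\bigr). \]
Then $I_{j_1}=0$, and
\[ I_j-I_{j+1}=\EE\bigl(\tau_j^{-1}(\phi(g,\tau_jz_j)-2\phi(g,\tau_{j+1}z_{j+1})+\phi(g,0))-\beta(g,v_j)\bigr). \]
By~\eqref{eq:taylor} and~\eqref{eq:scale}, this has modulus at most $c\rho^j$, so $|I_{j_0}|\le c\rho^{j_0}$. Write $\tau=\tau_{j_0}$ and $u=J_{j_0}h_{j_0}$. Since $\beta$ is bilinear and $\EE\,g\otimes z=0$, we have $\EE\beta(g,z_{j_0})=-\EE\beta(g,u)$. Another application of~\eqref{eq:taylor} now gives
\[ \Bigl|\EE\,\tau^{-1}\Bigl(\phi(g,\tau z_{j_0})-\phi(g,0)+\sum_i\kappa_i\phi(g,i\tau u)\Bigr)\Bigr|\le c\rho^{j_0}. \]
We fix $j_0$ so that the right-hand side is at most $\eta/2$.

The proof of Lemma~\ref{l:mix}, with~\ref{U2} in place of flatness, shows that
\[ \Bigl\|\sum_ia_i\EE U(\xi_i)\Bigr\|\le3\epsilon\sum_i|a_i|\qquad\text{if}\quad\sum_ia_i\EE\xi_i=0\quad\text{and}\quad\|\xi_i\|_w\le1/\epsilon. \]
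For each fixed value of $z$, apply this to the vectors $W+\tau z_{j_0}$, $W$, $W+i\tau u$ $(0\le i<m)$ and the constant $z=z_{j_0}+u$. Their weak norms and the coefficients involved are bounded in terms of $j_0$. Hence, if $\epsilon$ is small in terms of $j_0$ and $\eta$, the quantity under the expectation above differs from $\langle g,U(z)\rangle$ by at most $\eta/2$. This proves~\eqref{eq:goal}.
\end{proof}

\section{Invertibility of the linearization}\label{S:proof}
\noindent
We now have linear operators at our disposal, but they are averages, and an average of invertible maps may degenerate. We shall show that this cannot happen on every event of a deep tree of partitions. The weights we need come from the following variant of Lozanovskii's factorization~\cite{Loz}.

\begin{lem}\label{l:weights}
Suppose that $Z$ has cotype strictly less than $r<\infty$. Then there is $c_1>0$ with the following property. For all unit vectors $z_1,\dots,z_n\in Z$ and all $\mu_1,\dots,\mu_n>0$ with sum $1$, there are $a_1,\dots,a_n\in[-1,1]$ such that
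\[ \Bigl\|\sum_ia_iz_i\Bigr\|\ge c_1\qquad\text{and}\qquad\Bigl\|\sum_ib_ia_iz_i\Bigr\|\le\Bigl(\sum_i\mu_i|b_i|^r\Bigr)^{1/r}\quad(b\in\R^n). \]
\end{lem}

\begin{proof}
For $a\in[0,\infty)^n$, define $D_a\colon\ell_\infty^n\to Z$ by $D_ab=\sum_ib_ia_iz_i$. Choose $a$ to maximize $\prod_ia_i^{\mu_i}$ subject to $\pi_r(D_a)\le1$. Then $\pi_r(D_a)=1$ and $0<a_i\le1$. Pietsch's theorem gives a probability vector $\nu$, necessarily strictly positive, with $\|D_ab\|^r\le\sum_i\nu_i|b_i|^r$. The vector $(a_i(\mu_i/\nu_i)^{1/r})_i$ is then a competitor, so $\sum_i\mu_i\log(\mu_i/\nu_i)\le0$. This forces $\nu=\mu$, and the second inequality follows. By a theorem of Maurey \cite[Theorem~11.14]{DJT}, the cotype assumption implies that $\|D_a\|\ge c_1\pi_r(D_a)$ for some $c_1=c_1(Z,r)>0$. We obtain the first inequality by changing the signs of some of the $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
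Put $G=F\oplus_2E$ and $Z=G^*=X\oplus_2Y$. By Proposition~\ref{p:type}, $G$ is superreflexive and satisfies~\ref{B} for slightly perturbed exponents, and $Z$ has cotype less than $p'$. The map
\[ \Theta\colon Z\to Z,\qquad\Theta(x,y)=(\Psi y,\Phi x), \]
is an involution, and after doubling $C$ it is $(p,C)$-admissible. Proposition~\ref{p:flat} and Lemma~\ref{l:inverse} show that, for each $\epsilon>0$, there is an $\epsilon$-flat random vector for $\Theta$ of the form $R=(\Psi S,S)$, with a witness $\Gamma\subset F\cup E$. Note that $\Theta R=R$, and that $Z_0=\Gamma^\perp$ is the direct sum of a subspace of $X$ and a subspace of $Y$. Lemma~\ref{l:mix} and~\eqref{eq:cond} hold for $\Theta$ and $R$, with the same proofs.

Assume towards a contradiction that there is no Fredholm operator from $E$ to $F$. By reflexivity, there is none from $X$ to $Y$. Fix $k\in\N$, and, with $n_0$ as in Lemma~\ref{l:reg}, define
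\[ \rho_0=1,\qquad\rho_{j+1}=\rho_j\,2^{-n_0(2C+1,\,\rho_j^2/k^2)}\qquad(0\le j<k). \]
These numbers do not depend on $\epsilon$. We suppose that $\epsilon^2\le\rho_k$, and write $o(1)$ for quantities which tend to $0$ with $\epsilon$ for fixed $k$, uniformly in all other choices.

\smallskip\noindent\emph{Step 1: the operators $T_A$.} For an event $A$ with $\PP(A)\ge\rho_k$, let
\[ U_A(z)=\EE(\Theta(R+z)\mid A)\qquad(z\in Z_0). \]
This map is weakly continuous on finite-dimensional subspaces by Lemma~\ref{l:basic}\ref{basic2}. If $\xi$ is a random vector in $Z_0$ which is independent of $(R,1_A)$, then
\begin{gather}
\|U_A(\xi)\|_w\le\PP(A)^{-1/2}\|1_A\Theta(R+\xi)\|_w\le C(1+\|\xi\|_w),\notag\\
\EE\Theta(R+1_A\xi)=\PP(A)\,\EE U_A(\xi)+\EE1_{A^c}R.\label{eq:UA}
\end{gather}
By flatness, $\|\EE U_A(\xi)\|\le2\epsilon/\rho_k$ if in addition $\EE\xi=0$ and $\|\xi\|_w\le1/\epsilon$. Theorem~\ref{t:stability} therefore provides a bounded linear operator $T_A\colon Z_0\to Z$ such that
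\begin{equation}\label{eq:TA}
U_A(z)=T_Az+o(1)\qquad(z\in Z_0,\ \|z\|\le3C).
\end{equation}
(We pass from the unit ball to the larger ball by Lemma~\ref{l:mix} and~\eqref{eq:UA}.) In particular, $\|T_Az\|\le3C$ for $z\in B_{Z_0}$ when $\epsilon$ is small.

The first coordinate of $U_A(x,y)$ does not depend on $x$, the second does not depend on $y$, and $U_A(0)=o(1)$. Hence the diagonal entries of $T_A$ have norm $o(1)$, and we may replace them with zero. We extend the other two entries arbitrarily to bounded operators $X\to Y$ and $Y\to X$, so that $T_A$ acts on all of $Z$.

By our assumption, $T_A$ is not Fredholm, and so neither is $T_A^2$. The index is locally constant on the set of semi-Fredholm operators \cite[Chapter~IV, \S5]{Kato}. Consequently there is $\lambda_A\in(0,1]$ for which $I-\lambda_A(I-T_A^2)$ is not upper semi-Fredholm, which means that it is not bounded below on any closed subspace of finite codimension. Combining this with Lemma~\ref{l:basic}\ref{basic2}, we find a unit vector $z_A\in Z_0\cap T_A^{-1}(Z_0)$ such that
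\begin{equation}\label{eq:eigen}
\|z_A-\lambda_A(z_A-T_A^2z_A)\|\le\epsilon\qquad\text{and}\qquad|\zeta_A|_\Gamma\le\epsilon,
\end{equation}
where $\zeta_A=\Theta(R+z_A)-R$. Since $\Theta$ is an involution which fixes $R$, we have $\Theta(R+1_A\zeta_A)=R+1_Az_A$. Together with~\eqref{eq:UA} and~\eqref{eq:TA}, this gives
\begin{equation}\label{eq:three}
\begin{aligned}
\EE\Theta(R+1_A\zeta_A)&=\PP(A)z_A+o(1),\\
\EE\Theta(R+1_AT_Az_A)&=\PP(A)T_A^2z_A+o(1),\\
\EE(\zeta_A\mid A)&=T_Az_A+o(1).
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 2: the tree.} We construct successively finer partitions $\cP_0,\dots,\cP_k$, where $\cP_0$ is trivial and the atoms of $\cP_j$ have probability at least $\rho_j$. Given $A\in\cP_j$, apply Lemma~\ref{l:reg} to $\zeta_A$ and the probability $\PP(\,\cdot\mid A)$, with $K=2C+1$ and $\eta=\rho_j^2/k^2$; its hypotheses follow from~\eqref{eq:cond}. The resulting partitions of the atoms form $\cP_{j+1}$, and
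\begin{equation}\label{eq:res}
\bigl\|1_A(\zeta_A-\EE(\zeta_A\mid\cP_{j+1}))\bigr\|_{w,p}\le\PP(A)^2/k^2.
\end{equation}
Put $d_A=1_A(\EE(\zeta_A\mid\cP_{j+1})-\EE(\zeta_A\mid A))$. From now on, sums run over the disjoint union of $\cP_0,\dots,\cP_{k-1}$. They have at most $k/\rho_k$ terms, and $\sum_A\PP(A)=k$.

Apply Lemma~\ref{l:weights} to the vectors $z_A$, with $r=p'$ and $\mu_A=\PP(A)/k$, to obtain numbers $a_A$. By duality, the second inequality of that lemma says that
\begin{equation}\label{eq:dual}
\sup_{g\in B_G}\Bigl(\sum_A\PP(A)\Bigl|\frac{a_A\langle g,z_A\rangle}{\PP(A)}\Bigr|^p\Bigr)^{1/p}\le k^{-1/p'}.
\end{equation}

\smallskip\noindent\emph{Step 3: the contradiction.} Let $c_A=\lambda_Aa_A/\PP(A)$, and consider
\[ \xi=\sum_Ac_A1_A(\zeta_A-T_Az_A). \]
Then $\|\xi\|_w$ is bounded independently of $\epsilon$, and $|\xi|_\Gamma=o(1)$. Hence Lemma~\ref{l:mix} applies to $\xi$ and the vectors $1_A\zeta_A$ and $1_AT_Az_A$. By~\eqref{eq:three} and~\eqref{eq:eigen},
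\[ \EE\Theta(R+\xi)=\sum_Aa_A\lambda_A(z_A-T_A^2z_A)+o(1)=\sum_Aa_Az_A+o(1), \]
and therefore
\begin{equation}\label{eq:lower}
c_1\le C\|\xi\|_{w,p}+o(1).
\end{equation}

On the other hand, \eqref{eq:res} and the last line of~\eqref{eq:three} show that
\[ \Bigl\|\xi-\sum_Ac_Ad_A\Bigr\|_{w,p}\le\frac1k+o(1). \]
The sums $\sum_{A\in\cP_j}c_Ad_A$ form a martingale difference sequence, and the terms of each have disjoint supports. For $g\in B_G$, the von Bahr--Esseen inequality~\cite{vBE} gives
\[ \EE\Bigl|\sum_Ac_A\langle g,d_A\rangle\Bigr|^p\le2\sum_A\EE|c_A\langle g,d_A\rangle|^p\le2^{p+1}\sum_A\EE\bigl|\langle g,|c_A|1_A\zeta_A\rangle\bigr|^p. \]
Now $|c_A|1_A\zeta_A=\Theta(|c_A|1_A(R+z_A))-|c_A|1_AR$ and $\|R\|_w\le\epsilon$. By Lemma~\ref{l:basic}\ref{basic1} and~\eqref{eq:dual}, the $p$th root of the last sum is at most $Ck^{-1/p'}+o(1)$. Substituting these estimates into~\eqref{eq:lower} and letting $\epsilon\to0$, we conclude that
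\[ c_1\le4C^2k^{-1/p'}+C/k. \]
This is false for large $k$, and the proof is complete.
\end{proof}

\section{A reflexive counterexample}\label{S:example}
\noindent
In this section we prove Theorem~\ref{t:example}. We use a quotient map which has a non-linear section, following a device of Aharoni and Lindenstrauss~\cite{AL} and of Godefroy and Kalton~\cite{GK} from the Lipschitz theory. For an inclusion map $\iota$, we write $\overline\iota$ for the lattice homomorphism $u\mapsto u\circ\iota^*$ between the free Banach lattices.

\begin{lem}\label{l:section}
Let $E$ be a closed subspace of a Banach space $F$, and suppose that there is a bounded linear operator $u\colon F\to\fbl[E]$ with $ue=\delta_e$ for $e\in E$. Then $\fbl^p[F]$ and $\fbl^p[E\oplus F/E]$ are lattice isomorphic for every $1\le p<\infty$.
\end{lem}

\begin{proof}
Define $\sigma\colon E^*\to F^*$ by $\langle f,\sigma(y)\rangle=(uf)(y)$, so that $\sigma(y)|_E=y$, and identify $(F/E)^*$ with $E^\perp$. The maps
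\[ \Phi(y,z)=\sigma(y)+z\qquad\text{and}\qquad\Psi(x)=\bigl(x|_E,\,x-\sigma(x|_E)\bigr) \]
between $E^*\oplus E^\perp$ and $F^*$ are mutually inverse. We have $(\delta_f\circ\Phi)(y,z)=(uf)(y)+\langle f,z\rangle$ and $\delta_{(e,f+E)}\circ\Psi=\delta_e+\delta_f-\overline\iota uf$, where $\iota\colon E\to F$ is the inclusion. Hence both maps are $(1,C)$-admissible for some $C$.
\end{proof}

For a finite-dimensional space $E$, let $\chi(E)$ be the infimum of $\|a\|\,\|b\|$ over all factorizations $I_E=ba$ through a Banach lattice. We write $S_r^k$ for the $k\times k$ matrices with the Schatten norm. Three known facts will be used.
\begin{itemize}
\item For $r>2$, $\chi(S_r^k)\to\infty$ as $k\to\infty$~\cite{GL}.
\item For $2\le r\le3$, each $N$-dimensional subspace of $S_r^k$ is the range of a projection which factors through a Euclidean space with constant at most $cN^{1/2-1/r}$, where $c$ is absolute; see~\cite{KRT,TJ}.
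\item The inclusion of a finite-dimensional subspace into a Banach lattice factors, with constant at most $2$, through a finite-dimensional Banach lattice \cite[Chapter~17]{DJT}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Choose $E_n=S_{r_n}^{k_n}$ recursively, taking first $r_n>2$ close to $2$ and then $k_n$ large. We can arrange that $\chi(E_n)\ge n$, and that for $m>n$, each subspace of $E_m$ of dimension at most $5^{\dim E_n}$ is the range of a projection which factors through a Euclidean space with an absolute constant. By the third fact, we can regard $E_n$ as a linear subspace of a finite-dimensional Banach lattice $L_n$, in such a way that the inclusion is contractive and $\delta\colon E_n\to\fbl[E_n]$ extends to an operator $u_n\colon L_n\to\fbl[E_n]$ of norm at most $2$. The two norms on $E_n$ are then $2$-equivalent. Inside $\prod_nL_n$, consider
\[ E=\Bigl(\bigoplus_nE_n\Bigr)_{\ell_4},\qquad L=\Bigl(\bigoplus_nL_n\Bigr)_{\ell_{4/3}},\qquad F=E+L, \]
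where $\|x\|_F=\inf\{\|e\|_E+\|f\|_L:x=e+f\}$. As a quotient of $E\oplus L$, the space $F$ is separable and reflexive. Since $\|f\|_E\le2\|f\|_L$ for $f\in E\cap L$, the inclusion $E\to F$ is an isomorphic embedding. Put $\widetilde F=E\oplus F/E$.

Let $\iota_n\colon E_n\to E$ be the inclusion. We claim that
\begin{equation}\label{eq:43}
\Bigl\|\sum_n\overline{\iota_n}h_n\Bigr\|_{\fbl[E]}\le\sqrt2\Bigl(\sum_n\|h_n\|^{4/3}\Bigr)^{3/4}
\end{equation}
for every finite sequence of elements $h_n\in\fbl[E_n]$. A family $(y_i)$ as in~\eqref{eq:norm} defines a contraction from $E$ to $\ell_1$. If $w_n$ is the norm of its restriction to $E_n$, then $\sum_i|h_n(y_i|_{E_n})|\le w_n\|h_n\|$. Since $\ell_1$ has cotype $2$, we have $\sum_na_n^2w_n^2\le2\|a\|_4^2$ for every finite scalar sequence $a$. Hence $\|w\|_4\le\sqrt2$, and~\eqref{eq:43} follows from H\"older's inequality. Consequently $u(e+f)=\delta_e+\sum_n\overline{\iota_n}u_nf_n$ is a well-defined bounded operator from $F$ to $\fbl[E]$. Lemma~\ref{l:section} now shows that $F$ and $\widetilde F$ have lattice isomorphic free lattices.

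Suppose that there is a Fredholm operator from $F$ to $\widetilde F$. Then a finite-rank perturbation of $I_E$ factors through $F$. Compressing it to $E_n$ for large $n$, we obtain $a\colon E_n\to F$ and $b\colon F\to E_n$ with $ba=I$ and $\|a\|,\|b\|\le c$. Here and below, $c$ is independent of $n$. Take a $\frac12$-net $(x^i)$ in $B_{E_n}$ with at most $5^{\dim E_n}$ elements, and write $ax^i=e^i+f^i$ with $\|e^i\|_E+\|f^i\|_L\le c$. For $m>n$, let $H_m\subset E_m$ be the span of the coordinates $e^i_m$. Put
\[ H=\Bigl(\bigoplus_{m>n}H_m\Bigr)_{\ell_4}\qquad\text{and}\qquad F'=H+L, \]
with $F'$ normed in the same way as $F$. The inclusion $F'\to F$ is contractive. Moving the first $n$ coordinates of $e^i$ into $L$ gives $\|ax^i\|_{F'}\le c\sqrt n$, so $a$ maps $E_n$ into $F'$ with norm at most $c\sqrt n$.

The spaces $H_m$ are uniformly Euclidean, and they are the ranges of projections on $E_m$ which factor uniformly through Euclidean spaces. Euclidean spaces are Banach lattices, so these projections extend to $\fbl[E_m]$. Composing with $u_m$, we obtain uniformly bounded projections $P_m\colon L_m\to H_m$. Let $P$ act coordinatewise by these. Then $x\mapsto(Px,x-Px)$ maps $F'$ into $H\oplus L$ with norm at most $c$, and addition is a left inverse of this map. Since $H\oplus L$ is $c$-isomorphic to a Banach lattice, we get $n\le\chi(E_n)\le c\sqrt n$, which is absurd for large $n$.
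\end{proof}

We end with two questions which our arguments leave open. The bound $1/4$ in Theorem~\ref{t:main} arises twice, in Proposition~\ref{p:flat} and in Theorem~\ref{t:stability}, whereas the example above exploits a gap of $1/2$ between the reciprocals of the exponents $4/3$ and $4$.

\begin{question}
Does Theorem~\ref{t:main} hold whenever $1/s-1/t<1/2$? In particular, is $L_q[0,1]$ determined by its free Banach lattice for every $1<q<\infty$?
\end{question}

\begin{question}
Can the Fredholm operator in Theorem~\ref{t:main} always be chosen to be an isomorphism?
\end{question}

\end{document}
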